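\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbf 1}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf Optimal Poincar\'e Type Inequalities for\\ Time Changed Symmetric Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider ergodic time changes of the symmetric $\alpha$-stable process on $\R$, in the whole recurrent range $1\le\alpha<2$ and with no regularity assumption on the speed. For $1<\alpha<2$ we find the best constant in the tail estimate for the spectral gap, and we determine, up to constants, the optimal rate functions in the super and weak Poincar\'e inequalities. For $\alpha=1$, where tails no longer decide these questions, we give necessary and sufficient conditions for the Poincar\'e inequality, for the super Poincar\'e inequality with a prescribed regular rate, and for uniform ergodicity, and we determine the optimal weak Poincar\'e rate. As an application we obtain explicit tests for stochastic differential equations driven by a Cauchy process.
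\end{abstract}

\section{Introduction and Main Results}

A recurrent symmetric stable process becomes ergodic after a suitable time change. Can its speed of convergence to equilibrium be read off from the time change? Chen and J.~Wang \cite{CW} gave sufficient conditions for three Poincar\'e type inequalities that control this speed. In this paper we bound the best constants in these inequalities from both sides.

Let $X$ be the symmetric $\alpha$-stable process on $\R$ with generator $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$, where $1\le\alpha<2$. Let $a:\R\to(0,\infty)$ be a measurable function such that $\mu(dx)=a(x)^{-1}dx$ is a probability measure. Nothing else is assumed about $a$. The time changed process is
$$Y_t=X_{\tau_t},\qquad \tau_t=\inf\Big\{s>0:\int_0^s a(X_u)^{-1}du>t\Big\}.$$
It is $\mu$-symmetric, and we write $P_t$ for its semigroup. Its Dirichlet form on $L^2(\mu)$ is
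$$\EE(f,g)=\frac{C_\alpha}2\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{1+\alpha}}\,dx\,dy,
\qquad C_\alpha=\frac{\alpha2^{\alpha-1}\Gamma(\frac{1+\alpha}2)}{\sqrt\pi\,\Gamma(1-\frac\alpha2)},$$
with domain $\FF^\mu=\{f\in L^2(\mu):\EE(f,f)<\infty\}$; see \cite[Section 5.2]{CF} and \cite[Section 1]{CW}. Put $\EE(f)=\EE(f,f)$, $\mu(f)=\int f\,d\mu$ and $\Var(f)=\mu(f^2)-\mu(f)^2$.

For $r>0$, let $C_P$, $\beta_*(r)$ and $w_*(r)$ be the smallest numbers in $[0,\infty]$ such that, for all $f\in\FF^\mu$,
\begin{align}
\Var(f)&\le C_P\,\EE(f),\label{P}\\
\mu(f^2)&\le r\,\EE(f)+\beta_*(r)\,\mu(|f|)^2,\label{SP}\\
\Var(f)&\le w_*(r)\,\EE(f)+r\,\|f-\mu(f)\|_\infty^2.\label{WP}
\end{align}
These are the Poincar\'e, super Poincar\'e and weak Poincar\'e inequalities. The number $1/C_P$ is the spectral gap, $\beta_*$ governs the smoothing properties of $P_t$, and $w_*$ governs subexponential convergence; see \cite{WBook}. The super Poincar\'e inequality is said to hold if $\beta_*(r)<\infty$ for all $r>0$. We call $Y$ \emph{uniformly ergodic} if $\|P_t-\mu\|_{L^\infty(\mu)\to L^\infty(\mu)}\to0$ as $t\to\infty$. This norm is submultiplicative in $t$, so the convergence is then exponential.

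For an interval or arc $I$, we write $|I|$ for its length and $kI$ for the concentric one of length $k|I|$. Constants $c,c_1,\dots$ depend only on $\alpha$, while $C$ and the constants implied by $\asymp$ may also depend on $a$. The values of $c$ and $C$ may change from line to line, and $\sup\emptyset=0$.

\subsection{Main Results}

We start with $1<\alpha<2$. Let $m$ be the median of $\mu$, let $T(s)=\mu(|x-m|>s)$, and set
\begin{gather*}
\delta=\inf_{z\in\R}\,\sup_{s>0}s^{\alpha-1}\mu(|x-z|>s),\qquad
\kappa_\alpha=\frac{4\,\Gamma(\frac{3-\alpha}2)^2}{\pi(\alpha-1)},\\
B_\alpha(r)=\sup\Big\{\frac1{\mu(3I)}:\ |I|^{\alpha-1}\mu(I)>r\Big\},\qquad
A_\alpha(r)=\sup\{s^{\alpha-1}T(s):\ T(s)\ge r\},
\end{gather*}
where $I$ runs over the bounded intervals.

\begin{theorem}\label{T1}
Let $1<\alpha<2$. There is a constant $c=c(\alpha)$ such that the following holds for every $a$.
\begin{itemize}
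\item[\rm(i)] $c^{-1}\delta\le C_P\le\kappa_\alpha\delta$. The constant $\kappa_\alpha$ is best possible, and it is attained.
\item[\rm(ii)] $\frac12B_\alpha(cr)\le\beta_*(r)\le2B_\alpha(r/c)$ for all $r>0$.
\item[\rm(iii)] $c^{-1}A_\alpha(8r)\le w_*(r)\le\kappa_\alpha A_\alpha(r/4)$ for all $0<r<1$.
\end{itemize}
\end{theorem}

The three parts of \cite[Theorem 1.2]{CW} are upper bounds for $C_P$, $\beta_*$ and $w_*$ under pointwise conditions on $a$. T.~Wang \cite{W1} proved that $C_P<\infty$ if and only if $\delta<\infty$, with the estimate
$$C_P\le4\omega_\alpha\delta,\qquad \omega_\alpha=\frac1{\Gamma(\alpha)|\cos(\pi\alpha/2)|},$$
and that uniform ergodicity is equivalent to $\int|x|^{\alpha-1}\mu(dx)<\infty$. The new point in (i) is therefore the sharp constant. We have $\kappa_\alpha<4\omega_\alpha$ for every $\alpha\in(1,2)$, and the ratio tends to $1/2$ as $\alpha\downarrow1$; see \eqref{eta}. As $\alpha\uparrow2$, $\kappa_\alpha$ tends to the classical constant $4$ of Kac and Kre\u{\i}n.

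Huang and T.~Wang \cite{HW} gave tail criteria for the super Poincar\'e inequality with an unspecified rate, for inequalities of log-Sobolev type, and for Nash inequalities, which correspond to the rates $r^{-q}$ with $q>1$. Part (ii) identifies the optimal rate itself, for every $a$. Part (iii) is a non-local counterpart of the criterion of Barthe, Cattiaux and Roberto \cite{BCR} for diffusions.

The claims in the examples below are verified in Section \ref{S3}.

\begin{example}\label{E1}
Let $1<\alpha<2$.
\begin{itemize}
\item[(i)] Let $a(x)=\frac\alpha{\alpha-1}(1+x)^\alpha$ for $x\ge0$ and $a(x)=\frac1{\alpha-1}(1-x)^{\alpha+1}$ for $x<0$. Then $\delta=1/\alpha$, and the spectral gap is exactly $\alpha/\kappa_\alpha$.
\item[(ii)] Let $a(x)=2e^{|x|}$. Then $\beta_*(r)\asymp1+r^{-1}$. This is the endpoint $q=1$, which the Nash criterion of \cite{HW} does not cover.
\end{itemize}
\end{example}

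Next let $\alpha=1$. The Cauchy process does not hit points, so the method of \cite{W1,HW} does not apply, as is remarked in \cite{W1}. On the other hand, $\EE$ is now conformally invariant. We identify $\R\cup\{\infty\}$ with the circle $\T=\R/\mathbb Z$ through
\begin{equation}\label{cay}
x=x_0-\rho\cot(\pi\theta),
\end{equation}
where $x_0\in\R$ and $\rho>0$ are chosen so that each of $(0,\frac13)$, $(\frac13,\frac23)$, $(\frac23,1)$ has $\mu$-measure $\frac13$. Let $d$ be the distance on $\T$. By an \emph{arc} we mean an open arc of $\T$ of length at most $1/12$. For an arc $I$ put
$$W_I(\theta)=\int_I\log\frac{e|I|}{d(\theta,\zeta)}\,\mu(d\zeta)\quad(\theta\in I),\qquad
Q(I)=\frac1{\mu(I)}\int_IW_I\,d\mu.$$
Call $I$ \emph{$\lambda$-slow} if $\mu(\theta\in I:W_I(\theta)>\lambda)>\mu(I)/2$, and let $\Omega_\lambda$ be the union of all $\lambda$-slow arcs. Define
\begin{gather*}
B_1(r)=\sup\Big\{\frac1{\mu(3I)}:\ Q(I)>r\Big\},\qquad
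B_1^*(r)=\sup_{s\ge r}\frac srB_1(s)=\sup\Big\{\frac{Q(I)}{r\mu(3I)}:\ Q(I)>r\Big\},\\
A_1(r)=\inf\{\lambda>0:\ \mu(\Omega_\lambda)\le r\},\qquad
V(\theta)=\int_\T\log\frac1{d(\theta,\zeta)}\,\mu(d\zeta).
\end{gather*}
We write $F\preceq\beta$ if $F(r)\le C\beta(r/C)$ for some $C$ and all small $r$.

\begin{theorem}\label{T2}
Let $\alpha=1$. There is a universal constant $c$ such that the following holds for every $a$.
\begin{itemize}
\item[\rm(i)] $c^{-1}\sup_IQ(I)\le C_P\le c\,\sup_IQ(I)$.
\item[\rm(ii)] The super Poincar\'e inequality holds if and only if $\sup_{|I|\le\varepsilon}Q(I)\to0$ as $\varepsilon\to0$. Moreover,
\begin{equation}\label{beta1}
\tfrac12B_1(cr)\le\beta_*(r)\le c\,\big(1+B_1^*(r/c)\big),\qquad r>0.
\end{equation}
If $\beta$ is a positive function such that $r\beta(r)$ is non-increasing near $0$, then $\beta_*\preceq\beta$ if and only if $B_1\preceq\beta$.
\item[\rm(iii)] $c^{-1}A_1(cr)\le w_*(r)\le c\,A_1(r/4)$ for all $0<r<1$.
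\item[\rm(iv)] $Y$ is uniformly ergodic if and only if $V$ is bounded.
\end{itemize}
\end{theorem}

For comparison, \cite[Theorem 1.5]{CW} obtains \eqref{P} and \eqref{SP} for $\alpha=1$ when $a$ grows at least like $|x|^p$ with $p>1$. Once \eqref{cay} is applied, part (i) and the first sentence of (ii) are versions of known testing criteria for trace inequalities and for Carleson measures of the Dirichlet space, due to Kerman and Sawyer \cite{KS} and to Arcozzi, Rochberg and Sawyer \cite{ARS}. To our knowledge, the estimates for the rate functions and part (iv) are new.

For $\alpha=1$ one always has $\beta_*(r)\ge1/(cr)$ for small $r$; see \eqref{Blow}. So the condition on $\beta$ in (ii) is one of regularity and not of size. It admits $r^{-q}$ for all $q\ge1$ and $\exp(r^{-q})$ for all $q>0$. The two sides of \eqref{beta1} need not match for irregular $a$, and the Appendix shows that \eqref{beta1} becomes false if $B_1^*$ is replaced by $B_1$.

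\begin{example}\label{E2}
Let $\alpha=1$.
\begin{itemize}
\item[(i)] If $a(x)\asymp(1+|x|)^p$ with $p>1$, then $\beta_*(r)\asymp1+r^{-1}$. The rates in \cite[Example 1.6]{CW} are of order $r^{-q}$ with $q>3$.
\item[(ii)] Let $1/a(x)$ be proportional to $e^{-|x|}+\sum_{n\ge1}e^{-n}\varepsilon_n^{-1}\I_{(n,n+\varepsilon_n)}(x)$, where $\varepsilon_n=\exp(-ne^n)$. Then $\mu$ has exponential tails, but $C_P=\infty$.
\end{itemize}
\end{example}

\subsection{Application: one-dimensional SDEs driven by a Cauchy process}

Let $\sigma:\R\to(0,\infty)$ be continuous. By \cite[Proposition 2.1]{DK}, the equation
$$dZ_t=\sigma(Z_{t-})\,dX_t$$
has a unique weak solution, which is the time change of $X$ with $a=\sigma^\alpha$. Thus Theorems \ref{T1} and \ref{T2} apply to $Z$. For $\alpha=1$, a mild lower bound on $\sigma$ rules out the spikes of Example \ref{E2}(ii) and reduces our criteria to tail conditions.

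\begin{theorem}\label{T3}
Let $\alpha=1$, $\int\sigma(x)^{-1}dx=1$ and $\liminf_{|x|\to\infty}\sigma(x)/|x|>0$. Put $H(s)=\log s\int_{|x|>s}\sigma(x)^{-1}dx$. Then
\begin{itemize}
\item[\rm(i)] $Z$ has a spectral gap if and only if $\limsup_{s\to\infty}H(s)<\infty$;
\item[\rm(ii)] the super Poincar\'e inequality holds if and only if $\lim_{s\to\infty}H(s)=0$;
\item[\rm(iii)] $Z$ is uniformly ergodic if and only if $\int\log(1+|x|)\,\sigma(x)^{-1}dx<\infty$.
\end{itemize}
\end{theorem}

For instance, let $\sigma(x)\asymp(1+|x|)\log^p(e+|x|)$ with $p>1$. There is a spectral gap exactly when $p\ge2$, and the properties in (ii) and (iii) hold exactly when $p>2$. The integral test in (iii) also appears in \cite{DK}, for entrance from infinity. Similar logarithmic conditions are shown to be sufficient in \cite{W2} when a Brownian motion is added to $X$, so that points are hit.

Section \ref{S2} contains the two Hardy type inequalities on which our upper bounds rest. The theorems and examples are proved in Section \ref{S3}.

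\section{Hardy type inequalities on the line and on the circle}\label{S2}

First let $1<\alpha<2$ and put $\gamma=\alpha-1$. Functions of finite energy have continuous versions, which we always use. The Green function of $X$ killed at $0$ is
$$G(x,y)=\tfrac12\omega_\alpha\big(|x|^\gamma+|y|^\gamma-|x-y|^\gamma\big);$$
see, e.g., \cite[Section 2]{W1}. It is the reproducing kernel of the Hilbert space $\HH=\{f:\EE(f)<\infty,\ f(0)=0\}$, that is, $G(\cdot,y)\in\HH$ and $\EE(f,G(\cdot,y))=f(y)$ for $f\in\HH$. Note that
$$0\le G(x,y)\le G(|x|,|y|)\le\omega_\alpha(|x|\wedge|y|)^\gamma.$$

The case $\alpha=2$ of the next result is classical. Its maximal form, and the passage from there to general weights, are in \cite{FLW}. The proof there rearranges $f'$, so a different argument is needed for a non-local form.

\begin{proposition}\label{hardy}
Let $f\in\HH$ and $F(s)=\max_{|x|\le s}|f(x)|$. Then
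\begin{equation}\label{max}
\gamma\int_0^\infty F(s)^2s^{-\alpha}\,ds\le\kappa_\alpha\,\EE(f).
\end{equation}
Consequently, for every Borel measure $\nu$ on $\R$,
\begin{equation}\label{muck}
\int f^2\,d\nu\le\kappa_\alpha\Big(\sup_{s>0}s^\gamma\nu(|x|>s)\Big)\,\EE(f).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Write $1-(1-z)^\gamma=\sum_{j\ge1}q_jz^j$, so that $q_j>0$ and $\sum q_j=1$, and put $b_j=j-\gamma/2$. Then
\begin{equation}\label{kk}
G(e^s,e^t)=\omega_\alpha e^{\gamma(s+t)/2}k(s-t),\qquad
k(s)=\tfrac12e^{-\gamma|s|/2}+\tfrac12\sum_{j\ge1}q_je^{-b_j|s|}.
\end{equation}
(This expansion is known in the theory of fractional Brownian motion; cf.\ \cite{BP}.) An integration by parts gives
$$\sum_j\frac{q_j}{b_j}=\int_0^1\frac{1-(1-z)^\gamma}{z^{1+\gamma/2}}\,dz
=-\frac2\gamma+\frac{2\Gamma(\gamma)\Gamma(1-\gamma/2)}{\Gamma(1+\gamma/2)}.$$
Together with $\Gamma(\gamma/2)\Gamma(1-\gamma/2)=\pi/\sin(\pi\gamma/2)$, this yields
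\begin{equation}\label{eta}
\eta:=\gamma\int_\R k(s)\,ds=2+\gamma\sum_j\frac{q_j}{b_j}
=\frac{2\Gamma(1+\gamma)\Gamma(1-\gamma/2)}{\Gamma(1+\gamma/2)}=\frac{\kappa_\alpha}{\omega_\alpha}.
\end{equation}
In particular $2<\eta\le2+\gamma/b_1<4$.

\emph{Step 2.} Let $s_1<\dots<s_n$ and $s_{n+1}=\infty$, put $\ell_i=s_{i+1}-s_i$, and let $z_1,\dots,z_n\in\R$. We claim that
\begin{equation}\label{matrix}
\sum_{i,l}z_iz_l\,k(s_i-s_l)\le\eta\sum_i\frac{z_i^2}{1-e^{-\gamma\ell_i}}.
\end{equation}
For $b>0$ let $u(s)=\sum_iz_ie^{-b|s-s_i|}$ and $S=\sum_iz_iu(s_i)$. Since $-u''+b^2u=2b\sum_iz_i\delta_{s_i}$,
$$2bS=\int_\R(u'^2+b^2u^2)\,ds\ge\sum_ib\tanh(b\ell_i)\,u(s_i)^2.$$
Here we used that, for given $u(s_i)$, the integral over $(s_i,s_{i+1})$ is minimized by a multiple of $\cosh(b(s_{i+1}-s))$, or of $e^{-bs}$ when $i=n$. The Cauchy--Schwarz inequality now gives $S^2\le2S\sum_iz_i^2\coth(b\ell_i)$, that is,
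$$\tfrac12\sum_{i,l}z_iz_le^{-b|s_i-s_l|}\le\sum_iz_i^2\coth(b\ell_i).$$
Apply this to each term of $k$. We have
$$\coth\frac{\gamma\ell}2+1=\frac2{1-e^{-\gamma\ell}},\qquad
\coth(b\ell)-1\le\frac1{b\ell}\le\frac{\gamma/b}{1-e^{-\gamma\ell}}.$$
Since $\sum q_j=1$, it follows that $\coth(\gamma\ell/2)+\sum_jq_j\coth(b_j\ell)\le\eta/(1-e^{-\gamma\ell})$. This proves \eqref{matrix}.

\emph{Step 3.} Let $0<|x_1|<\dots<|x_n|$ and $|x_{n+1}|=\infty$. Put $s_i=\log|x_i|$,
$$m_i=|x_i|^{-\gamma}-|x_{i+1}|^{-\gamma}=|x_i|^{-\gamma}(1-e^{-\gamma\ell_i}),\qquad \Sigma=\sum_im_if(x_i)^2,$$
and $g=\sum_im_if(x_i)G(\cdot,x_i)$. Using $0\le G(x,y)\le G(|x|,|y|)$, and then \eqref{kk} and \eqref{matrix} with $z_i=m_i|f(x_i)|\,|x_i|^{\gamma/2}$, we get $\EE(g)\le\omega_\alpha\eta\,\Sigma$. As $\Sigma^2=\EE(f,g)^2\le\EE(f)\EE(g)$, we conclude that $\Sigma\le\kappa_\alpha\EE(f)$.

For a finite set $E\subset\R\setminus\{0\}$ let $F_E(s)=\sup\{|f(x)|:x\in E,\ |x|\le s\}$. After deleting, one at a time, the points that do not affect $F_E$, we see that $\gamma\int_0^\infty F_E^2s^{-\alpha}ds$ is a sum of the form $\Sigma$. Letting $E$ increase to a dense set gives \eqref{max}.

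Finally, for $t>0$ the set $\{F^2>t\}$ is empty or a half-line $(s_t,\infty)$, and $s_t^{-\gamma}=\gamma\int_{s_t}^\infty s^{-\alpha}ds$. Since $\nu(f^2>t)\le\nu(|x|>s_t)$, integration in $t$ turns \eqref{max} into \eqref{muck}.
\end{proof}

For the rest of this section let $\alpha=1$. In the coordinate \eqref{cay},
\begin{equation}\label{circ}
\EE(f)=\frac\pi2\iint_{\T^2}\frac{(f(\theta)-f(\zeta))^2}{\sin^2\pi(\theta-\zeta)}\,d\theta\,d\zeta
=2\pi\sum_{n\in\mathbb Z}|n|\,|\wh f(n)|^2.
\end{equation}
In particular $\FF^\mu\subset L^2(\T;d\theta)$. By the choice of $x_0$ and $\rho$,
\begin{equation}\label{third}
\text{every connected subset of $\T$ of length at most $\tfrac13$ has $\mu$-measure at most $\tfrac23$.}
\end{equation}
We also view $f\in\FF^\mu$ as a periodic function of $\theta\in\R$, and arcs as intervals. For an interval $J$ let $f_J$ be the Lebesgue average of $f$ over $J$, and let
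$$[f]_J^2=\iint_{J\times J}\frac{(f(\theta)-f(\zeta))^2}{(\theta-\zeta)^2}\,d\theta\,d\zeta.$$
Then $[f]_J^2\le c\,\EE(f)$ when $|J|\le3$. By Jensen's inequality, for intervals $K,K'\subset J$,
\begin{equation}\label{avg}
|f_K-f_{K'}|^2\le\frac1{|K||K'|}\iint_{K\times K'}(f(\theta)-f(\zeta))^2d\theta\,d\zeta\le\frac{|J|^2}{|K||K'|}\,[f]_J^2.
\end{equation}

Let $\DD(I)$ consist of the arc $I$ and all arcs obtained from it by repeated halving. Let $\DD$ be the union of these families over the twelve \emph{top arcs} $(\frac j{12},\frac{j+1}{12})$. Denote the parent of $J$ by $\wh J$, with $\wh J=\T$ for a top arc, and put $\Delta_J=|f_J-f_{\wh J}|$. The sum of $|K|^{-2}$ over the $K\in\DD(I)$ that contain both $\theta$ and $\zeta$ is at most $\frac43(\theta-\zeta)^{-2}$. Hence \eqref{avg} gives
\begin{equation}\label{sq}
\sum_{J\in\DD(I),\,J\ne I}\Delta_J^2\le3[f]_I^2,\qquad \sum_{J\in\DD}\Delta_J^2\le c\,\EE(f).
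\end{equation}
The number of such $K$ is at most $1+\log_2(|I|/d(\theta,\zeta))$, so
\begin{equation}\label{pot}
\sum_{K\in\DD(I)}\mu(K)\I_K\le2W_I\quad\text{on }I.
\end{equation}

The next statement is a variant of the Hardy inequality on trees of \cite{ARS}, with medians in place of means. Its proof combines a stopping time argument of John--Str\"omberg type \cite{St} with the maximal function method of \cite{ARSW}.

\begin{proposition}\label{tree}
If $\GG\subset\DD$ contains no $\lambda$-slow arc, then $g=\sum_{J\in\GG}\Delta_J\I_J$ satisfies $\mu(g^2)\le c\lambda\,\EE(f)$.
\end{proposition}

\begin{proof}
We may assume that $\GG$ is finite. All arcs in this proof belong to $\GG$. Put $S_J=\sum_{K\subset J}\mu(K)\I_K$ and $M=\max_J\mu(S_J)/\mu(J)$. Fix $J$, and let $K_i$ be the maximal arcs $K\subset J$ with $\sum_{K\subset K'\subset J}\mu(K')>2\lambda$. By \eqref{pot}, $W_J>\lambda$ on each $K_i$. Since $J$ is not $\lambda$-slow, $\sum_i\mu(K_i)\le\mu(J)/2$. By maximality, $S_J\le2\lambda\I_J+\sum_iS_{K_i}$. Integrating, we get $M\le2\lambda+M/2$. Thus
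$$\sum_{K\subset J}\mu(K)^2\le4\lambda\,\mu(J)\qquad\text{for all }J\in\GG.$$
Let $\langle g\rangle_K$ be the $\mu$-average of $g$ over $K$, and let $g^*=\max_K\langle g\rangle_K\I_K$. Grouping the arcs with $\langle g\rangle_K>t$ under the maximal ones, we see that the sum of $\mu(K)^2$ over them is at most $4\lambda\,\mu(g^*>t)$. Integration against $2t\,dt$ and Doob's inequality give
$$\sum_K\mu(K)^2\langle g\rangle_K^2\le4\lambda\,\mu((g^*)^2)\le16\lambda\,\mu(g^2).$$
Since $\mu(g^2)=\sum_K\Delta_K\,\mu(K)\langle g\rangle_K$, the Cauchy--Schwarz inequality yields $\mu(g^2)\le16\lambda\sum_K\Delta_K^2$. Now apply \eqref{sq}.
\end{proof}

\section{Proofs}\label{S3}

Two elementary observations will be used for lower bounds. First, if $0\le f\le1$, then
\begin{equation}\label{two}
\Var(f)\ge\mu(f=0)\,\mu(f=1)\qquad\text{and}\qquad\|f-\mu(f)\|_\infty\le1.
\end{equation}
Second, if $f\not\equiv0$ vanishes outside a set $E$, then $\mu(|f|)^2\le\mu(E)\mu(f^2)$, and so
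\begin{equation}\label{supp}
2r\,\EE(f)\le\mu(f^2)\quad\Longrightarrow\quad\beta_*(r)\ge\frac1{2\mu(E)}.
\end{equation}
We denote by $\chi_I$ the continuous function that equals $1$ on $I$, vanishes outside $3I$, and is linear in between. For $\alpha>1$ we keep the notation $\gamma=\alpha-1$.

\begin{proof}[\bf Proof of Theorem \ref{T1}(i) and (iii)]
We have $\Var(f)\le\mu((f-f(z))^2)$ for every $z$. So \eqref{muck}, translated to $z$, gives $C_P\le\kappa_\alpha\delta$. Next choose $R$ with $T(R)=r/4$, and let $\nu$ be the restriction of $\mu$ to $\{|x-m|\le R\}$. Then $s^\gamma\nu(|x-m|>s)\le A_\alpha(r/4)$ for all $s$, and
$$\Var(f)\le\int(f-f(m))^2d\nu+4T(R)\|f-\mu(f)\|_\infty^2
\le\kappa_\alpha A_\alpha(r/4)\,\EE(f)+r\|f-\mu(f)\|_\infty^2.$$

For the lower bounds fix $s>0$. After a reflection we may assume that $\mu(x>m+s)\ge T(s)/2$. The function $f(x)=1\wedge((x-m)^+/s)$ has energy $c_1s^{-\gamma}$, where $c_1<\infty$ because $1<\alpha<2$. By \eqref{two}, $\Var(f)\ge T(s)/4$. Hence $C_P\ge s^\gamma T(s)/(4c_1)$, and $w_*(r)\ge s^\gamma T(s)/(8c_1)$ whenever $T(s)\ge8r$. Take the supremum over $s$.

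That $\kappa_\alpha$ is attained is the content of Example \ref{E1}(i), which is proved below.
\end{proof}

For part (ii) we need a standard estimate for oscillations.

\begin{lemma}\label{osc}
If $1<\alpha<2$, then $\sum_J|J|^{-\gamma}(\osc_{3J}f)^2\le c\,\EE(f)$, where the sum runs over all dyadic intervals of $\R$.
\end{lemma}

\begin{proof}
Let $\alpha'=(1+\alpha)/2\in(1,\alpha)$. The fractional Morrey inequality (see \cite[Theorem 8.2]{DPV}) and scaling give
$$(\osc_{3J}f)^2\le c\,|J|^{\alpha'-1}\iint_{3J\times3J}\frac{(f(x)-f(y))^2}{|x-y|^{1+\alpha'}}\,dx\,dy.$$
If $x,y\in3J$, then $|J|\ge|x-y|/3$, and there are at most four such $J$ of each length. So the sum of $|J|^{\alpha'-\alpha}$ over these $J$ is at most $c|x-y|^{\alpha'-\alpha}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(ii)]
By scaling, $\EE(\chi_I)=c_2|I|^{-\gamma}$. If $|I|^\gamma\mu(I)>2c_2r$, then \eqref{supp} applies to $\chi_I$ with $E=3I$. This is the lower bound.

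For the upper bound, suppose that $B_\alpha(r)<\infty$ and let $0<v<1/B_\alpha(r)$. Long intervals centred at $0$ show that $B_\alpha(r)\ge1$, so $v<1$. Let $\mathcal P$ be the family of maximal dyadic intervals $I$ with $\mu(3I)\le v$. Since $\mu$ has no atoms and $v<1$, it is a partition of $\R$. For $I\in\mathcal P$ we have $\mu(I)\le r|I|^{-\gamma}$ by the choice of $v$. The parent $\wh I$ satisfies $\mu(3\wh I)>v$, so $\inf_{3\wh I}|f|\le\mu(|f|)/v$. Therefore
$$|f|\le g+\frac{\mu(|f|)}v,\qquad g=\sum_{I\in\mathcal P}(\osc_{3\wh I}f)\,\I_I,$$
and $\mu(g^2)\le cr\,\EE(f)$ by Lemma \ref{osc}. Multiply by $|f|$, integrate, and use $2|f|g\le f^2+g^2$. This gives $\mu(f^2)\le cr\,\EE(f)+2v^{-1}\mu(|f|)^2$. Hence $\beta_*(cr)\le2B_\alpha(r)$.
\end{proof}

\begin{proof}[\bf Proof of Example \ref{E1}]
(i) By the convexity of $s^{-\gamma}$,
$$\alpha\,\mu(|x|>s)=(1+s)^{-\gamma}+\gamma(1+s)^{-\gamma-1}\le s^{-\gamma}.$$
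So $\mu$ is a probability measure and $C_P\le\kappa_\alpha\delta\le\kappa_\alpha/\alpha$. It remains to show that $C_P\ge\kappa_\alpha/\alpha$.

For $L>0$ let $f=\int_1^{e^L}G(\cdot,y)y^{-1-\gamma/2}dy$, so that $0\le f(x)\le C_L(1\wedge|x|^\gamma)$. The functions $f_n=f(\cdot/n)$ satisfy $\EE(f_n)=n^{-\gamma}\EE(f)$, $\mu(f_n)=O(n^{-\gamma}\log n)$ and
$$\mu(f_n^2)\ge\frac\gamma\alpha\,n^{-\gamma}\int_0^\infty f(x)^2(x+1/n)^{-\alpha}dx.$$
Applying \eqref{P} to $f_n$ and letting $n\to\infty$, we get $\alpha C_P\,\EE(f)\ge\gamma\int_0^\infty f^2x^{-\alpha}dx$. By the reproducing property and the Cauchy--Schwarz inequality,
$$\EE(f)^2=\Big(\int_1^{e^L}f(y)y^{-1-\gamma/2}dy\Big)^2\le L\int_0^\infty f(y)^2y^{-\alpha}dy.$$
Combining the two bounds with \eqref{kk}, we obtain
$$\alpha C_P\ge\frac\gamma L\,\EE(f)=\frac{\gamma\omega_\alpha}L\int_0^L\!\!\int_0^Lk(s-t)\,ds\,dt.$$
By \eqref{eta}, the right side tends to $\kappa_\alpha$ as $L\to\infty$.

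(ii) If $0\notin3I$, then $\mu(3I)\ge e^{|I|}\mu(I)$. So $|I|^\gamma\mu(I)\le\mu(3I)$ unless $0\in3I$ and $|I|>1$, and in that case $\mu(3I)\ge1/4$. Thus $B_\alpha(r)\le4\vee r^{-1}$. For small $r$, a unit interval with $\mu(I)=2r$ has $\mu(3I)\le14r$, so $B_\alpha(r)\ge1/(14r)$. The claim follows from Theorem \ref{T1}(ii) and $\beta_*\ge1$.
\end{proof}

From now on $\alpha=1$, and we work on $\T$. For a finite signed measure $\nu$ put
$$U\nu(\theta)=-\int\log|2\sin\pi(\theta-\zeta)|\,\nu(d\zeta).$$
Then $\wh{U\nu}(n)=\wh\nu(n)/(2|n|)$ for $n\ne0$. Note also that
$$4d(\theta,\zeta)\le|2\sin\pi(\theta-\zeta)|\le2\pi d(\theta,\zeta).$$
The proof of Theorem \ref{T2} requires two lemmas. The first provides test functions.

\begin{lemma}\label{test}
For every arc $I$ and every $\lambda>0$ there is $\psi\in\FF^\mu$ such that
$$0\le\psi\le2\lambda\I_{3I},\qquad \psi\ge W_I\wedge\lambda\ \text{ on }I,\qquad \EE(\psi)\le c_3\int_I\psi\,d\mu.$$
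If $Q(I)>t$ and $\lambda$ is large enough, then also $t\,\EE(\psi)\le c_3\,\mu(\psi^2)$.
\end{lemma}

\begin{proof}
For a measure $0\le\nu\le\I_I\mu$ of mass $b$, set
$$h=\big(U\nu+b\log(4|I|)\big)^+,\qquad \psi_\nu=h\wedge\lambda+(2b\wedge\lambda)\chi_I.$$
Then $h=0$ outside $3I$. For $\nu=\I_I\mu$ we have $h\ge W_I-b\log(e\pi/2)\ge W_I-2b$ on $I$. So $\psi=\psi_{\I_I\mu}$ has the first two properties.

Suppose first that $\nu$ has a bounded density, so that $\EE(U\nu)<\infty$. The function $\varphi=h\wedge\lambda\ge0$ is a non-decreasing $1$-Lipschitz function of $U\nu$. Hence, by \eqref{circ},
$$\EE(\varphi)\le\EE(U\nu,\varphi)=\pi\Big(\int\varphi\,d\nu-b\,\varphi_\T\Big)\le\pi\int\varphi\,d\nu.$$
Moreover, $\EE(\chi_I)\le c$ and $(2b\wedge\lambda)^2\le2\int(2b\wedge\lambda)\chi_I\,d\nu$. Thus $\EE(\psi_\nu)\le c_3\int_I\psi_\nu\,d\mu$. Now let $\nu$ increase to $\I_I\mu$. Then $\psi_\nu\to\psi$ boundedly and pointwise, and Fatou's lemma gives the third property.

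The last assertion follows from
$$c_3\,\mu(\psi^2)\ge\frac{c_3}{\mu(I)}\Big(\int_I\psi\,d\mu\Big)^2\ge\frac{\EE(\psi)}{\mu(I)}\int_IW_I\wedge\lambda\,d\mu$$
and monotone convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(i) and (iii)]
By Lebesgue's differentiation theorem,
$$|f-f_\T|\le\sum_{J\in\DD}\Delta_J\I_J\quad\text{a.e.}$$
Outside $\Omega_\lambda$, only arcs that are not $\lambda$-slow contribute to this sum. On $\Omega_\lambda$ we use $|f-f_\T|\le2\|f-\mu(f)\|_\infty$. Proposition \ref{tree} gives
$$\Var(f)\le c\lambda\,\EE(f)+4\mu(\Omega_\lambda)\|f-\mu(f)\|_\infty^2,$$
where the last term is absent if $\Omega_\lambda=\emptyset$. This is the upper bound in (iii). It also gives the upper bound in (i), because by Markov's inequality an arc with $Q(I)\le\lambda/2$ is not $\lambda$-slow.

If $Q(I)>t$, take $\psi$ from Lemma \ref{test} with $\lambda$ large. By \eqref{third}, $\mu(\psi)^2\le\frac23\mu(\psi^2)$. So $\Var(\psi)\ge\mu(\psi^2)/3$ and $C_P\ge t/(3c_3)$. This proves (i).

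Finally let $0<\lambda<A_1(576r)$, so that $\mu(\Omega_\lambda)>576r$. Finitely many $\lambda$-slow arcs cover measure at least $288r$. For one of the twelve top arcs, those with midpoint in its closure cover measure at least $24r$. Their triples lie in one connected set of length $1/3$. A minimal subcover of a finite family of intervals splits into two disjoint families. Hence we can select disjoint arcs $I_i$ among them with $M=\sum_i\mu(I_i)\ge12r$.

Let $\psi_i$ be given by Lemma \ref{test} for $I_i$ and $\lambda$, and put $f=1\wedge\max_i(\psi_i/\lambda)$. Then
$$\EE(f)\le\lambda^{-2}\sum_i\EE(\psi_i)\le2c_3M/\lambda.$$
Since the $I_i$ are $\lambda$-slow, $\mu(f=1)\ge M/2$. By \eqref{third}, $\mu(f=0)\ge1/3$. So \eqref{two} and \eqref{WP} give $M/6\le2c_3w_*(r)M/\lambda+M/12$, that is, $w_*(r)\ge\lambda/(24c_3)$.
\end{proof}

The second lemma bounds the average of $f$ over any arc of sufficient mass. The difficulty is that $\mu$ need not be doubling.

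\begin{lemma}\label{heavy}
Let $0<v\le r$, and suppose that
\begin{equation}\label{Hyp}
Q(J)\le r\max\{1,\mu(3J)/v\}\qquad\text{for every arc }J.
\end{equation}
Then $|f_I|\le c\,(r\EE(f)/v)^{1/2}+\mu(|f|)/v$ for every $f\in\FF^\mu$ and every arc $I$ with $\mu(I)\ge v$.
\end{lemma}

\begin{proof}
Call an arc $J$ \emph{balanced} if $\mu(J)\ge v$ and $\mu(3J)\le5\mu(J)$. For such an arc $Q(J)\le5r\mu(J)/v$. By \eqref{pot}, $\sum_{K\in\DD(J)}\mu(K)^2\le2\mu(J)Q(J)$. So \eqref{sq} gives
$$\int_J|f-f_J|\,d\mu\le\sum_{K\in\DD(J),\,K\ne J}\Delta_K\,\mu(K)\le[f]_J\big(6\mu(J)Q(J)\big)^{1/2}\le\mu(J)\,[f]_J\,(30r/v)^{1/2}.$$
This proves the lemma for balanced arcs. As $r/v\ge1$, it now suffices to find a balanced $J$ with $|f_I-f_J|\le c\,[f]_{25I}$. Consider the translates $I_j=I+j|I|$.

\emph{Case 1: some $I_j$ with $|j|\le8$ is balanced.} Then $|f_I-f_{I_j}|\le25[f]_{25I}$ by \eqref{avg}, and we stop.

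\emph{Case 2: none of them is balanced.} Then $\mu(I_{-1})+\mu(I_1)>4\mu(I_0)$, and by symmetry we may assume that $\mu(I_1)>2\mu(I_0)$. By induction,
$$\mu(I_{j+1})>4\mu(I_j)-\mu(I_{j-1})>2\mu(I_j),\qquad1\le j\le8.$$
Thus $I_2$ and $I_9$ have measure at least $4v$. They contain arcs $K_1$ and $K_2$, respectively, of length $|I|/4$ and measure at least $v$. In units in which $I=(0,1)$,
$$25K_1\subset(-1,6),\qquad25K_2\subset(6,13),\qquad25I=(-12,13).$$
So $[f]_{25K_1}^2+[f]_{25K_2}^2\le[f]_{25I}^2$. In view of \eqref{avg}, one of $K_1,K_2$, call it $I'$, satisfies
$$\mu(I')\ge v,\qquad[f]_{25I'}\le2^{-1/2}[f]_{25I},\qquad|f_I-f_{I'}|\le50[f]_{25I}.$$

Repeat the procedure with $I'$ in place of $I$. Since $\mu$ has no atoms, arcs of measure at least $v$ cannot be arbitrarily short. Hence Case 1 occurs after finitely many steps. The increments are dominated by a geometric series, and their sum is at most $c\,[f]_{25I}$.
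\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(ii)]
The lower bound in \eqref{beta1} follows from \eqref{supp} and Lemma \ref{test} with $t=2c_3r$. For the upper bound we first note that
\begin{equation}\label{Blow}
B_1(r)\ge1/(6r)\qquad\text{for }r\le1/24.
\end{equation}
Indeed, a shortest arc $I$ with $\mu(I)=2r$ satisfies $\mu(3I)\le6r$ and $Q(I)\ge\mu(I)>r$.

Suppose that $B_1^*(r)<\infty$, and define $v$ by $1/v=24+6B_1^*(r)$. Then \eqref{Hyp} holds, and $v\le r$ by \eqref{Blow}. Let
$$\GG=\{J\in\DD:\mu(3J)\le3v\},\qquad g=\sum_{J\in\GG}\Delta_J\I_J.$$
Arcs in $\GG$ have $Q(J)\le3r$, so they are not $6r$-slow. By Proposition \ref{tree}, $\mu(g^2)\le cr\,\EE(f)$.

Almost every point lies in a maximal arc $J\in\GG$, and $\DD(J)\subset\GG$. Therefore $|f|\le g+|f_{\wh J}|$ a.e.\ on $J$. If $\wh J\ne\T$, then $\mu(3\wh J)>3v$, so $\wh J$ or one of its two adjacent translates has measure at least $v$. If $\wh J=\T$, we use instead a top arc of measure at least $1/12\ge v$. In both cases \eqref{avg} and Lemma \ref{heavy} bound $|f_{\wh J}|$, and we obtain
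$$|f|\le g+c\,(r\EE(f)/v)^{1/2}+\mu(|f|)/v\qquad\text{a.e.}$$
Multiply by $|f|$, integrate, and apply $2xy\le x^2+y^2$ to the first two terms. This gives $\mu(f^2)\le cr\,\EE(f)+3v^{-1}\mu(|f|)^2$, which proves \eqref{beta1}.

Next, for fixed $r$, consider the property
\begin{equation}\label{small}
\text{there is $\varepsilon>0$ such that $Q(I)\le r$ whenever $|I|\le\varepsilon$.}
\end{equation}
It holds if $B_1(r)<\infty$, because $\mu(3I)\to0$ uniformly as $|I|\to0$. Conversely, assume \eqref{small}. Covering a neighbourhood of the diagonal of $\T^2$ by finitely many small squares $I\times I$, we find that $\mu(V)<\infty$. Every arc satisfies $Q(I)\le\mu(V)/\mu(I)$, and $\mu(I)$ is bounded below on arcs longer than $\varepsilon$. Hence $\sup_IQ(I)<\infty$ and $B_1^*(r)<\infty$. Together with \eqref{beta1}, this proves the first assertion of (ii).

Finally let $r\beta(r)$ be non-increasing near $0$. By \eqref{beta1}, $\beta_*\preceq\beta$ implies $B_1\preceq\beta$. Conversely, let $B_1(s)\le C\beta(s/C)$ for $s\le s_0$, where $s_0$ is small. For $r\le s\le s_0$ we have $sB_1(s)\le Cr\beta(r/C)$. For $s>s_0$ we have $sB_1(s)\le B_1(s_0)\sup_IQ(I)$, which is finite by the previous paragraph. Since $r\beta(r/C)$ is bounded below near $0$, we get $1+B_1^*\preceq\beta$, and so $\beta_*\preceq\beta$.
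\end{proof}

In the next proof we pass from convergence of time averages to convergence at fixed times. For finite reversible chains this goes back to Aldous \cite{Al}, and a maximal function is used in a similar way in \cite{BHP}.

\begin{proof}[\bf Proof of Theorem \ref{T2}(iv)]
Each of the two conditions implies $C_P<\infty$. For bounded $V$ this follows from (i), since $Q(I)\le\sup V$. For uniform ergodicity it follows from symmetry and the Riesz--Thorin theorem. So for bounded $g$ with $\mu(g)=0$, the function $Rg=\int_0^\infty P_tg\,dt$ belongs to $\FF^\mu$, has mean zero, and satisfies $\EE(Rg,\varphi)=\mu(g\varphi)$ for all $\varphi\in\FF^\mu$. Taking trigonometric $\varphi$ and using \eqref{circ}, we find that
\begin{equation}\label{R}
\pi Rg=U(g\mu)-\mu(U(g\mu))\qquad\text{a.e.}
\end{equation}

Suppose that $Y$ is uniformly ergodic. Then $Rg\in L^\infty$. For a top arc $I$ let $I'=I+\frac12$, and take $g=\I_I/\mu(I)-\I_{I'}/\mu(I')$. Since $U(\I_{I'}\mu)$ is bounded on $3I$, \eqref{R} shows that $U(\I_I\mu)$ is essentially bounded on $3I$. It is clearly bounded elsewhere. Summing over the top arcs, we see that $V$ is essentially bounded. Being lower semicontinuous, it is bounded.

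Suppose now that $V$ is bounded. By \eqref{R}, $\|Rg\|_\infty\le C\|g\|_\infty$. Hence, for $0\le h\le1$,
$$\frac1t\int_0^tP_sh\,ds=\mu(h)+\frac1t(1-P_t)R(h-\mu(h))\le\mu(h)+\frac Ct.$$
Let $|f|\le1$ and $\mu(f)=0$, and take
$$h=1\wedge\Big(|P_tf|+\int_t^{2t}|\partial_sP_sf|\,ds\Big).$$
By the spectral theorem, $\|\partial_sP_sf\|_{L^2(\mu)}\le s^{-1}e^{-s/(2C_P)}$, so $\mu(h)\le2e^{-t/(2C_P)}$. For $0\le s\le t$ we have $|P_{2t-s}f|\le h$, and thus $|P_{2t}f|\le P_sh$. Averaging over $s$ gives $\|P_{2t}f\|_\infty\le2e^{-t/(2C_P)}+C/t$, which tends to $0$ uniformly in $f$.
\end{proof}

In the remaining proofs we write $|\theta|=d(\theta,0)$. By \eqref{cay}, $1+|x|\asymp1/|\theta|$, and the density of $\mu$ on $\T$ is $\asymp|\theta|^{-2}/a(x)$.

\begin{proof}[\bf Proof of Example \ref{E2}]
(i) The density of $\mu$ on $\T$ is $\asymp|\theta|^{p-2}$. Fix $q>1$ with $q(p-2)>-1$. For every arc,
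$$\Big(\frac1{|I|}\int_I|\theta|^{q(p-2)}d\theta\Big)^{1/q}\le C\,\frac{\mu(I)}{|I|},$$
as one checks separately in the cases $d(0,I)\ge|I|$ and $d(0,I)<|I|$. H\"older's inequality then gives $W_I\le C\mu(I)$, so $B_1^*(r)\le C/r$. Now use \eqref{beta1}, \eqref{Blow} and $\beta_*\ge1$.

(ii) For large $n$ let $I_n$ and $J_n$ be the arcs corresponding to $(n,n+1)$ and $(n,n+\varepsilon_n)$. Then $|J_n|\asymp\varepsilon_n|I_n|$ and $\mu(J_n)\asymp\mu(I_n)\asymp e^{-n}$. Hence
$$Q(I_n)\ge\frac{\mu(J_n)^2}{\mu(I_n)}\log\frac{|I_n|}{|J_n|}\asymp n,$$
and Theorem \ref{T2}(i) applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Put $M(t)=\mu(|\theta|<t)$ and $\phi(t)=M(t)\log(1/t)$. The three conditions say, respectively, that $\phi$ is bounded near $0$, that $\phi(0+)=0$, and that $V(0)<\infty$.

\emph{Necessity.} For $t\le1/24$ we have $Q((-t,t))\ge M(t^2)^2\log(1/t)/M(t)$. Therefore
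$$\phi(t^2)\le2\big(\phi(t)\,Q((-t,t))\big)^{1/2}\le\tfrac12\phi(t)+2Q((-t,t)).$$
If $\sup_IQ(I)<\infty$, iteration shows that $\phi$ is bounded near $0$, and then
$$\limsup_{t\to0}\phi(t)\le4\limsup_{t\to0}Q((-t,t)).$$
So necessity in (i) and (ii) follows from Theorem \ref{T2}(i) and (ii). In (iii) it follows from Theorem \ref{T2}(iv).

\emph{Sufficiency.} By the assumption on $\sigma$, the density of $\mu$ on $\T$ is at most $C/|\theta|$. Hence, for $0<\varepsilon\le1/2$,
$$N(\theta):=\int_{d(\theta,\zeta)<|\theta|/2}\log\frac{|\theta|}{d(\theta,\zeta)}\,\mu(d\zeta)\le M(2|\theta|)\log\frac1\varepsilon+C\varepsilon\log\frac e\varepsilon.$$
Thus $N$ is bounded, and $N(\theta)\to0$ as $\theta\to0$. By the triangle inequality,
\begin{equation}\label{split}
\log\frac1{d(\theta,\zeta)}\le\log\frac3{|\theta|\vee|\zeta|}+\I_{\{d(\theta,\zeta)<|\theta|/2\}}\log\frac{|\theta|}{d(\theta,\zeta)}.
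\end{equation}
So $V\le\log3+V(0)+N$, which settles (iii).

Let $s\le1/2$ and $D(s)=\sup_{t\le s}\phi(t)$, and let $I\subset\{|\theta|\le s\}$ be an arc. Then
$$\iint_{I\times I}\log\frac s{|\theta|\vee|\zeta|}\,d\mu\,d\mu\le\int_0^s\big(\mu(I)\wedge M(t)\big)^2\frac{dt}t
\le\int_0^\infty\Big(\mu(I)\wedge\frac{D(s)}u\Big)^2du=2D(s)\mu(I).$$
Since $|I|\le2s$ and $\log(6e)<3$, \eqref{split} gives
$$Q(I)\le2D(s)+3M(s)+\sup_{|\theta|\le s}N(\theta).$$
Taking $s=1/2$ proves (i). If $\phi(0+)=0$, this bound tends to $0$ with $s$. An arc of length at most $s/2$ that is not contained in $\{|\theta|\le s\}$ carries a density at most $C/s$, so it has $Q(I)\le C|I|/s$. Thus $\sup_{|I|\le\varepsilon}Q(I)\to0$ as $\varepsilon\to0$, which proves (ii).
\end{proof}

\section{Appendix: $B_1^*$ cannot be replaced by $B_1$}

In view of Theorem \ref{T1}(ii), one might expect that $\beta_*(r)\le c\,(1+B_1(r/c))$ for $\alpha=1$, with a universal $c$. This is false.

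\begin{proposition}
Let $\alpha=1$. For every $v\in(0,1/4)$ there is a function $a$ such that $B_1(r)\le4\vee(4/r)$ for all $r>0$, while $\beta_*(1)\ge1/(4v)$.
\end{proposition}

\begin{proof}
Let $E=\{\frac16,\frac12,\frac56\}\subset\T$. Finite sets have zero capacity for the form \eqref{circ}. So there is a function $0\le f\le1$, for instance a logarithmic cut-off, that vanishes near $E$ and satisfies $\int f^2d\theta\ge1/2$ and $\EE(f)\le v/4$. Choose three short arcs of equal length, centred at the points of $E$, on which $f=0$. Let $\nu$ be the uniform distribution on their union, and put $\mu=v\,d\theta+(1-v)\nu$. Each third of $\T$ has measure $1/3$, so $\mu$ corresponds through \eqref{cay} to a function $a$. We have $\mu(f^2)\ge v/2$ and $\mu(f)\le v$, and hence $\beta_*(1)\ge1/(4v)$.

Let $I$ be an arc with $\mu(3I)<1/4$, and let $p$ be the supremum of the density of $\mu$ on $I$. Then $3I$ contains none of the three short arcs. If $I$ meets one of them, that arc must cover one of the two outer thirds of $3I$. If $I$ meets none, the density is constant on $I$. In both cases $p|I|\le\mu(3I)$. Hence $Q(I)\le4p|I|\le4\mu(3I)$, which gives the bound on $B_1$.
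\end{proof}

\end{document}
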